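\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Asymptotic enumeration of permutations with bounded displacement and the spectrum of band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A permutation $\pi$ of $\{1,\ldots,n\}$ has \emph{displacement at most $r$} if $|\pi(i)-i|\le r$ for all $i$. These permutations form a ball in the Chebyshev metric. When $r$ is proportional to $n$, the published upper and lower bounds for their number differ by an exponential factor. We determine the exponential rate for every ratio $r/n$. It is read off from the leading coefficients of two polynomials, which are characterised by $\lceil n/r\rceil$ elementary equations. The proof solves a functional equation for labelled plane trees. The same solution gives the Stieltjes transform and the edge of the limiting eigenvalue distribution of non-periodic random band matrices.
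\end{abstract}

\section{Introduction and Preliminaries}

Permutations with restricted positions are among the oldest subjects of enumerative combinatorics. Stanley \cite[Chapter 2]{Stanley} treats the classical instances, such as derangements, the m\'enage problem and Ferrers boards.

\medskip

Let $V(n,r)$ be the number of permutations $\pi$ of $\{1,\ldots,n\}$ with $|\pi(i)-i|\le r$ for all $i$. For example, $241365$ is counted by $V(6,2)$. This number, studied by Lehmer \cite{Lehmer}, is the permanent of a band matrix of ones. It is also the size of every ball of radius $r$ in the \emph{Chebyshev metric} $\max_i|\pi(i)-\pi'(i)|$, so it governs the packing and covering bounds for permutation codes \cite{FSB,TS}.

\medskip

The numbers $V(n,1)$ are Fibonacci numbers, and the transfer-matrix method deals with every fixed $r$. The case that $L=n/r$ is fixed has resisted this approach. Bounds were given in \cite{Klove,TS,FSB} and improved by Schwartz and Vontobel \cite{SV}, who point out that the asymptotic size of the ball is unknown. For $L\ge2$, the best of these bounds say that, up to terms $o(1)$,
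\begin{multline}\label{eq:old}
\max\big\{(L-1)\log2,\ L-L\log(2\log2)+2\log2-2\big\}\\
\le\frac{\log V(n,r)-n\log(r/e)}{r}\le(L+2)\log2-2.
\end{multline}
A gap remains for $1<L<2$ as well.

\medskip

We find the exact limit for every $L>1$. Throughout, we write
$$L=k+\theta,\qquad k\ge1\text{ an integer},\qquad 0<\theta\le1.$$
A pair $(A,B)$ of real polynomials is \emph{admissible of order $k$} if
\begin{itemize}
\item $A$ and $B$ have degrees $k+1$ and $k$ and positive leading coefficients,
\item one of them is odd, and the other is even with constant term $\pm1$,
\item their zeros are real and simple and interlace strictly.
\end{itemize}
For $\eps\in\{+1,-1\}$, such a pair is an \emph{$\eps$-pair} if
\begin{equation}\label{eq:bethe}
B(\lambda)^2=e^{\eps\theta\lambda^2}\ \text{ whenever }A(\lambda)=0,\qquad
A(\lambda)^2=e^{-\eps(1-\theta)\lambda^2}\ \text{ whenever }B(\lambda)=0.
\end{equation}
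Equivalently, the function
$$\Delta(\lambda)=\frac{e^{\eps\lambda^2}A(\lambda)^2+B(\lambda)^2-e^{\eps\theta\lambda^2}}{A(\lambda)B(\lambda)}$$
is entire. We call $\Delta'(0)$ the \emph{level} of the pair. An admissible pair has $k+1$ free coefficients, and \eqref{eq:bethe} consists of $k$ equations, one for each positive zero of $AB$. Prescribing the level adds one more.

\begin{thm}\label{thm:ball}
For every $L>1$ and $y\ge0$, there is exactly one $(+1)$-pair of level $y$. Let $a$ and $b$ be the leading coefficients of $A$ and $B$ in the pair of level $0$, and set
$$F(L)=2\theta\log a+2(1-\theta)\log b.$$
Then $F$ is continuous, and uniformly for $4\le r<n$ we have
$$\log V(n,r)=n\log\frac re+rF\Big(\frac nr\Big)+O\Big(\frac nr\log r\Big).$$
\end{thm}

For fixed $n/r$, this determines $V(n,r)$ up to a polynomial factor, which we do not identify. In the first two ranges of $L$, the system reduces to a single equation with a unique positive root $\xi$. For $1<L\le2$,
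\begin{equation}\label{eq:F1}
F(L)=\theta(1-\theta)\xi-L\log\xi,\qquad e^{\theta\xi}+(1-\theta)\xi=2.
\end{equation}
This is the lower bound of \cite{SV}, where the optimal matrix scaling was found in this range. For $2<L\le3$, with $q=e^{\theta\xi/2}$,
\begin{equation}\label{eq:F2}
\begin{gathered}
F(L)=\theta\log(2+2q+\theta\xi)+2(1-\theta)\log(1+q)-L\log\xi,\\
(1+q)^3q^{-2}e^{-(1-\theta)\xi/(1+q)}=2+2q+\theta\xi.
\end{gathered}
\end{equation}
The system grows with $L$, but $F$ approaches an explicit linear function.

\begin{thm}\label{thm:kappa}
There is a constant $c>0$ such that $F(L)=L\log2-\kappa+O(e^{-cL})$, where
$$\kappa=\frac2\pi\int_0^\pi\log\frac{\sin(\phi+\sin\phi\cos\phi)}{\sin\phi}\,d\phi\approx0.6518.$$
\end{thm}

The bounds \eqref{eq:old} only confine such a constant to the range from $2-2\log 2\approx0.614$ to $\log2\approx0.693$. Here are some rounded values for comparison:
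\begin{center}
\begin{tabular}{c|cccc}
$L$ & lower bound in \eqref{eq:old} & $F(L)$ & upper bound in \eqref{eq:old} & $L\log2-\kappa$\\ \hline
$2$ & $0.7330$ & $0.7330$ & $0.7726$ & $0.7345$\\
$3$ & $1.4064$ & $1.4282$ & $1.4657$ & $1.4277$
\end{tabular}
\end{center}

Both theorems are proven in Section~\ref{sec:perm}. The reduction of a permanent to a matrix scaling problem is standard \cite{Barvinok,LSW}. Our contribution is the solution of that problem in Section~\ref{sec:trees}, where it appears as a functional equation for labelled plane trees.

\medskip

The method comes from the enumeration of $k$-plane trees by Okoth and Wagner \cite{OW}. They subtract the equations of neighbouring labels, so that the long sums cancel. They then obtain telescoping products of linear forms, and close the system by comparing two expressions for the same series. We take the same three steps. In our case a label is constrained from both sides, and the linear forms have to be replaced by $2\times2$ matrices. The subtraction produces the Volterra lattice, whose linearisation is due to Kac and van Moerbeke \cite{KvM} and Moser \cite{Moser}. An integrable structure in labelled trees between two walls was found earlier by Bouttier, Di Francesco and Guitter \cite{BDG}, for integer labels with increments in $\{-1,0,1\}$.

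\medskip

In Section~\ref{sec:band} we turn to random matrices. Let $X$ be a real symmetric $n\times n$ matrix that vanishes for $|i-j|>r$. Suppose that the entries with $0\le j-i\le r$ are independent copies of a variable with mean $0$, variance $1$ and finite moments. As $n\to\infty$ with $n/r\to L$, the eigenvalue distribution of $X/\sqrt r$ converges to a symmetric law $\mu_L$. It has been known since \cite{BMP,MPK} that $\mu_L$ is not a semicircle law and that it is described by a nonlinear integral equation. We are not aware of an earlier solution of this equation for general $L$. The closest result is that of Bisi and Cunden \cite{BC}, who applied \cite{OW} to matrices shaped like self-conjugate Young diagrams.

\begin{thm}\label{thm:band}
Let $L>1$ and $h=\lfloor k/2\rfloor$. If $(A,B)$ is the $(+1)$-pair of level $y>0$, then
$$\int\frac{y}{y^2+s^2}\,d\mu_L(s)=\frac{(-1)^h\big(A'(0)+B'(0)\big)-(h+1)y}{L}.$$
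The largest point of the support of $\mu_L$ is the infimum of the levels of all $(-1)$-pairs.
\end{thm}

The first formula gives the Stieltjes transform on the imaginary axis, and thus determines $\mu_L$. To illustrate the second statement, the support of $\mu_2$ ends at
$$\min_{\xi>0}\frac{2e^{\xi/2}-e^{-\xi/2}}{\sqrt\xi}\approx2.526.$$

\section{Plane trees}\label{sec:trees}

We label the vertices of a plane tree $T$ with real numbers in $[0,L]$, in such a way that adjacent labels differ by at most $1$. Let $|T|$ be the number of vertices, and let $p_T(x)$ be the $(|T|-1)$-dimensional volume of the set of labellings with root label $x$. Functions on $[0,L]$ are extended by $0$, and we set
$$Sf(x)=\int_{x-1}^{x+1}f(x')\,dx'\qquad(0\le x\le L).$$
A tree consists of its root and a sequence of branches. Hence, for large $y$, the series $w(x)=\sum_T(-\eps)^{|T|-1}y^{1-2|T|}p_T(x)$ satisfies
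\begin{equation}\label{eq:main}
\frac1{w(x)}=y+\eps Sw(x)\qquad(0\le x\le L).
\end{equation}
For any real $y$, a \emph{solution of level $y$} will mean a positive continuous function $w$ on $[0,L]$ that satisfies \eqref{eq:main}.

\medskip

Subtracting the equations of neighbouring labels now means differentiating:
\begin{equation}\label{eq:diff}
(1/w)'(x)=\eps\big(w(x+1)-w(x-1)\big)\qquad(x\ne1,L-1).
\end{equation}
This only links labels that differ by an integer. Put $w_j(t)=w(t+j)$ and $R_j=1/w_j$. Then
\begin{equation}\label{eq:chain}
\dot R_j=\eps(w_{j+1}-w_{j-1})\quad(0\le j\le m),\qquad w_{-1}=w_{m+1}=0,
\end{equation}
where $m=k$ on the interval $0\le t\le\theta$, and $m=k-1$ on the interval $\theta\le t\le1$. The second interval is a single point if $\theta=1$.

\medskip

Define polynomials $K_{i,j}$ in $\lambda$ by $K_{i,i-2}=0$, $K_{i,i-1}=1$ and $K_{i,j}=\lambda R_iK_{i+1,j}-K_{i+2,j}$. We write $K_{i,j}(t)$ to indicate the time. By induction,
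\begin{equation}\label{eq:product}
M_0M_1\cdots M_m=\begin{pmatrix}K_{0,m}&-K_{0,m-1}\\K_{1,m}&-K_{1,m-1}\end{pmatrix},
\qquad\text{where }M_j=\begin{pmatrix}\lambda R_j&-1\\1&0\end{pmatrix}.
\end{equation}
Taking determinants yields
\begin{equation}\label{eq:det}
K_{0,m-1}K_{1,m}-K_{0,m}K_{1,m-1}=1.
\end{equation}
The next two lemmas are classical in substance. The second is a form of the Lax representation of the Volterra lattice \cite{KvM,Moser}.

\begin{lem}\label{lem:euclid}
For $m\ge0$, the map $(R_0,\ldots,R_m)\mapsto(K_{0,m},K_{1,m})$ is a bijection from $(0,\infty)^{m+1}$ to the set of admissible pairs of order $m$.
\end{lem}

\begin{proof}
The pairs of order $0$ are $(\lambda R_0,1)$ with $R_0>0$. Let $(A,B)$ be admissible of order $m\ge1$. By parity, there is exactly one $R_0$ for which $C=\lambda R_0B-A$ has degree at most $m-1$, and it is positive. At the $m$ zeros of $B$ we have $C=-A$. These values alternate in sign, and the one at the largest zero is positive. As $C(0)=-A(0)$, the pair $(B,C)$ is admissible of order $m-1$.

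Conversely, let $(B,C)$ be admissible and $R_0>0$. The same signs show that $A=\lambda R_0B-C$ has a zero in each of the $m+1$ intervals cut out by the zeros of $B$. So $(A,B)$ is admissible, and the claim follows by induction.
\end{proof}

\begin{lem}\label{lem:lax}
If \eqref{eq:chain} holds on an interval, then $K_{0,m}$ does not depend on $t$ there. Moreover, with $E(t)=e^{\eps t\lambda^2}$,
$$\frac{d}{dt}\big(EK_{1,m}\big)=\eps\lambda w_0EK_{0,m}.$$
\end{lem}

\begin{proof}
Set $U_j=\begin{pmatrix}\lambda^2&-\lambda w_{j-1}\\\lambda w_j&0\end{pmatrix}$ for $0\le j\le m+1$. Since $w_jR_j=1$, we have
$$U_jM_j-M_jU_{j+1}=\begin{pmatrix}\lambda(w_{j+1}-w_{j-1})&0\\0&0\end{pmatrix}=\eps\dot M_j\qquad(0\le j\le m).$$
Thus the derivative of the product $\Pi$ in \eqref{eq:product} telescopes: $\dot\Pi=\eps(U_0\Pi-\Pi U_{m+1})$. As $w_{-1}=w_{m+1}=0$, the first column of this identity reads
$$\dot K_{0,m}=0,\qquad\dot K_{1,m}=\eps\big(\lambda w_0K_{0,m}-\lambda^2K_{1,m}\big),$$
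which is the statement.
\end{proof}

We now close the system by comparing the two time intervals at their common point $\theta$.

\begin{pro}\label{pro:bijection}
For $\eps=\pm1$ and every real $y$, the map
$$w\mapsto(A,B)=\big(K_{0,k}(0),K_{1,k}(0)\big)$$
is a bijection between the solutions of level $y$ and the $\eps$-pairs of level $y$.
\end{pro}

\begin{proof}
Let $w$ be a solution of level $y$. The pair $(A,B)$ is admissible by Lemma~\ref{lem:euclid}. Since $R_j(1)=R_{j+1}(0)$ for $0\le j<k$, we have
$$K_{0,k-1}(1)=B,\qquad K_{1,k-1}(1)=K_{2,k}(0)=\lambda B/w(0)-A.$$
By Lemma~\ref{lem:lax}, $K_{0,k}=A$ on $[0,\theta]$ and $K_{0,k-1}=B$ on $[\theta,1]$. Integrating the second statement of that lemma over these two intervals gives
\begin{align*}
E(\theta)K_{1,k}(\theta)&=B+\eps\lambda A\int_0^\theta w(t)E(t)\,dt,\\
E(\theta)K_{1,k-1}(\theta)&=E(1)\Big(\frac{\lambda B}{w(0)}-A\Big)-\eps\lambda B\int_\theta^1w(t)E(t)\,dt.
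\end{align*}
At time $\theta$, identity \eqref{eq:det} with $m=k$ says that $BK_{1,k}(\theta)-AK_{1,k-1}(\theta)=1$. Substituting the two expressions, we obtain
$$\Delta(\lambda)=\lambda\Big(\frac{e^{\eps\lambda^2}}{w(0)}-\eps\int_0^1w(t)e^{\eps t\lambda^2}\,dt\Big).$$
So $\Delta$ is entire, and $\Delta'(0)=1/w(0)-\eps Sw(0)=y$.

\medskip

The map is injective: the pair determines $R_0(0),\ldots,R_k(0)$, and these determine $w$ through the differential equations \eqref{eq:chain}.

\medskip

For surjectivity, let $(A,B)$ be an $\eps$-pair of level $y$. Take the positive initial values $R_0(0),\ldots,R_k(0)$ provided by Lemma~\ref{lem:euclid}, and solve \eqref{eq:chain} with $m=k$. We claim that, for any $m$, a solution with positive initial values exists and stays positive for all time. Indeed,
$$K_{0,m}=R_0\cdots R_m\Big(\lambda^{m+1}-\lambda^{m-1}\sum_jw_jw_{j+1}+\cdots\Big)$$
is conserved, hence so is $\sum_jw_jw_{j+1}$. This sum bounds $|\frac d{dt}\log R_j|=|w_jw_{j+1}-w_{j-1}w_j|$, which proves the claim.

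At a zero of $A$, Lemma~\ref{lem:lax} and \eqref{eq:bethe} give $K_{1,k}(\theta)=B/E(\theta)=1/B$. So $K_{0,k-1}(\theta)=B$ there by \eqref{eq:det}. Both sides have degree $k$ and $A$ has $k+1$ zeros, thus $K_{0,k-1}(\theta)=B$ identically.

Next, continue $R_0,\ldots,R_{k-1}$ to $[\theta,1]$ by solving \eqref{eq:chain} with $m=k-1$. Then $K_{0,k-1}(1)=B=K_{1,k}(0)$. At a zero of $B$, identity \eqref{eq:det} with $m=k$ gives $K_{1,k-1}(\theta)=-1/A$. By Lemma~\ref{lem:lax} and \eqref{eq:bethe}, it follows that
$$K_{1,k-1}(1)=-\frac{E(\theta)}{E(1)A}=-A=K_{2,k}(0)$$
at these $k$ points. The outer polynomials have degree $k-1$, so they are equal. Lemma~\ref{lem:euclid} now shows that $R_j(1)=R_{j+1}(0)$ for $0\le j<k$.

Therefore $w(t+j)=1/R_j(t)$ defines a positive continuous function on $[0,L]$, which satisfies \eqref{eq:diff} outside a finite set. Thus $1/w-\eps Sw$ is constant, and $w$ is a solution of some level. By the first part of the proof, this level is $y$.
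\end{proof}

The solution can be written down from its pair, without integrating any equation.

\begin{cor}\label{cor:explicit}
Let $w$ be a solution of level $y$, and let $(A,B)$ be its pair, with leading coefficients $a$ and $b$.
\begin{enumerate}
\item For $0\le t\le\theta$, the polynomial $K_{1,k}(t)$ is the Lagrange interpolant of $e^{-\eps t\lambda^2}B$ at the zeros of $A$. For $\theta\le t\le1$, the polynomial $K_{1,k-1}(t)$ is the interpolant of $-e^{\eps(1-t)\lambda^2}A$ at the zeros of $B$. The values $1/w(t+j)$ are obtained by applying the division in Lemma~\ref{lem:euclid} to $(A,K_{1,k}(t))$ and $(B,K_{1,k-1}(t))$ respectively.
\item We have $\int_0^L\log w=-\theta\log a-(1-\theta)\log b$.
\item With $h=\lfloor k/2\rfloor$, we have $\eps\int_0^Lw=(-1)^h(A'(0)+B'(0))-(h+1)y$.
\end{enumerate}
\end{cor}

\begin{proof}
The first part follows from Lemma~\ref{lem:lax}, evaluated at the zeros of $K_{0,m}$. For the second, note that $R_0\cdots R_k=a$ on $[0,\theta]$ and $R_0\cdots R_{k-1}=b$ on $[\theta,1]$. Take logarithms and integrate over $t$.

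By induction, the coefficient of $\lambda$ in $K_{i,i+2h}$ is $(-1)^h(R_i+R_{i+2}+\cdots+R_{i+2h})$. Applied to the odd polynomial of the pair, this shows that $(-1)^h(A'(0)+B'(0))$ is the sum of $1/w(x)$ over $x=k,k-2,\ldots,k-2h$. The corresponding intervals $[x-1,x+1]$ cover $[0,L]$ without overlap. By \eqref{eq:main}, the sum is $(h+1)y+\eps\int_0^Lw$.
\end{proof}

\begin{pro}\label{pro:unique}
Let $\eps=1$ and $y\ge0$. There is exactly one solution $w$ of level $y$. It satisfies $(y+2)^{-1}\le w\le y+2$ and has Lipschitz constant at most $(y+2)^3$.
\end{pro}

\begin{proof}
Let $w$ be a solution, and let $J\subseteq[0,L]$ be an interval of length $1$. For $x\in J$ we have $w(x)\int_Jw\le1$, and integration over $J$ gives $\int_Jw\le1$. Every set $[x-1,x+1]\cap[0,L]$ contains one such interval and is covered by two. Hence $1/w\le y+2$, and in turn $1/w\ge Sw\ge(y+2)^{-1}$. The Lipschitz bound follows from \eqref{eq:diff}.

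For $y>0$, the map $f\mapsto1/(y+Sf)$ is a continuous compact self-map of the convex set $\{f\in C[0,L]:0\le f\le1/y\}$. It has a fixed point by Schauder's theorem. Letting $y\to0$ and using the Arzel\`a--Ascoli theorem, we obtain a solution of level $0$.

Finally, let $w$ and $u$ be solutions of level $y$, and set $\psi=\log(w/u)$. Multiply the identity $w(y+Sw)-u(y+Su)=0$ by $\psi$, integrate and symmetrise:
$$y\int(w-u)\psi+\frac12\iint_{|x-x'|\le1}\big(w(x)w(x')-u(x)u(x')\big)\big(\psi(x)+\psi(x')\big)\,dx\,dx'=0.$$
Both integrands are continuous and nonnegative. So the second vanishes identically, and $x=x'$ gives $w=u$.
\end{proof}

For $k\le2$, all pairs can be listed by means of one parameter.

\begin{cor}\label{cor:small}
For $k=1$, the $\eps$-pairs are $A=\lambda^2/\xi-1$, $B=\xi^{-1/2}e^{\eps\theta\xi/2}\lambda$ with $\xi>0$. Their level is
$$y=\xi^{-1/2}e^{-\eps\theta\xi/2}\big(2-e^{\eps\theta\xi}-\eps(1-\theta)\xi\big).$$
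For $k=2$, they are $A=\alpha\lambda(\lambda^2/\xi-1)$, $B=\beta\lambda^2-1$ with $\xi>0$, $\alpha>0$ and
$$q=e^{\eps\theta\xi/2},\qquad\beta=\frac{1+q}{\xi},\qquad\alpha^2=\frac{(1+q)^3}{q^2\xi}e^{-\eps(1-\theta)\xi/(1+q)}.$$
Their level is $y=\alpha-(2\beta+\eps\theta)/\alpha$.
\end{cor}

\begin{proof}
Let $\sqrt\xi$ be the positive zero of $A$. By interlacing, $B(\sqrt\xi)>0$, so the first condition in \eqref{eq:bethe} reads $B(\sqrt\xi)=e^{\eps\theta\xi/2}$. This determines $B$. For $k=2$, the second condition, at $\lambda^2=1/\beta$, determines $\alpha$. The levels are found by expanding $\Delta$ at $0$.
\end{proof}

Taking $\eps=1$ and $y=0$ yields \eqref{eq:F1} and \eqref{eq:F2}.

\section{Permutations}\label{sec:perm}

In this section $\eps=1$, and $w$ is the solution of level $0$. Equation \eqref{eq:main} then says that the kernel $w(x)w(x')$ on the strip $|x-x'|\le1$ is doubly stochastic.

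\medskip

We use two classical bounds, for which we refer to \cite[Chapter 3]{Barvinok}. By the theorem of Egorychev and Falikman, a doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n\ge e^{-n}$. By Br\`egman's theorem, a $0$--$1$ matrix with $\gamma$ ones in every row has permanent at most $\gamma!^{n/\gamma}$.

The second bound has a well-known extension. A probability vector with entries at most $1/\gamma$ is a convex combination of vectors with $\gamma$ entries $1/\gamma$ and all other entries $0$. Moreover, the permanent is linear in each row. So if $Q$ has row sums $q_i>0$ and $0\le Q_{ij}\le q_i/\gamma$ for an integer $\gamma\ge1$, then
\begin{equation}\label{eq:bregman}
\per Q\le\Big(\frac{\gamma!^{1/\gamma}}{\gamma}\Big)^n\prod_iq_i=\exp\Big(-n+O\Big(\frac{n\log(2\gamma)}{\gamma}\Big)\Big)\prod_iq_i.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
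The first statement follows from Propositions~\ref{pro:bijection} and~\ref{pro:unique}. By Corollary~\ref{cor:explicit},
\begin{equation}\label{eq:Fint}
F(L)=-2\int_0^L\log w.
\end{equation}
The bounds in Proposition~\ref{pro:unique} do not depend on $L$. By the Arzel\`a--Ascoli theorem and uniqueness, the function $x\mapsto w(Lx)$ in $C[0,1]$ therefore depends continuously on $L$. Hence $F$ is continuous.

\medskip

Now let $L=n/r$. For $1\le i\le n$, let $\bar w_i$ be the mean of $w$ on $J_i=[\frac{i-1}r,\frac ir]$. Set $Q_{ij}=\bar w_i\bar w_j/r$ for $|i-j|\le r$, and $Q_{ij}=0$ otherwise. Then
\begin{equation}\label{eq:perQ}
\per Q=V(n,r)\,r^{-n}\prod_i\bar w_i^2.
\end{equation}
We compare $Q$ with the matrix
$$Q^*_{ij}=r\int_{J_i}\int_{J_j}w(x)w(x')\mathbf 1_{|x-x'|\le1}\,dx'\,dx,$$
which is doubly stochastic by \eqref{eq:main}. We have $Q^*_{ij}\le Q_{ij}\le4/r$, and $Q^*_{ij}=Q_{ij}$ unless $|i-j|=r$. It follows that $\per Q\ge e^{-n}$, and that the row sums of $Q$ lie in $[1,1+8/r]$. So \eqref{eq:bregman} applies with $\gamma=\lfloor r/4\rfloor$, and
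\begin{equation}\label{eq:perQest}
\log\per Q=-n+O(L\log r).
\end{equation}
Since $\log w$ is Lipschitz with an absolute constant, $\sum_i\log\bar w_i=r\int_0^L\log w+O(L)$. Combining this with \eqref{eq:Fint}, \eqref{eq:perQ} and \eqref{eq:perQest} proves the theorem.
\end{proof}

For large $L$, the two ends of the interval hardly interact. We therefore solve the equation on a half-line, where the pair of polynomials is replaced by an explicit measure. Below, $c$ denotes positive absolute constants.

\begin{pro}\label{pro:half}
There is a positive continuous function $v$ on $[0,\infty)$ such that
$$v(x)\int_{\max(x-1,0)}^{x+1}v=1,\qquad\sqrt2\,v(x)=1+O(e^{-cx}),\qquad\int_0^\infty\log(\sqrt2\,v)=\frac\kappa4.$$
\end{pro}

\begin{proof}
On $\Sigma=[-\sqrt2,\sqrt2]$, write $\lambda=\sqrt2\cos\phi$ with $0\le\phi\le\pi$. For $0\le t\le1$, define
$$d\sigma_t=\frac1\pi\eta_t(\lambda)\sin\phi\,d\lambda,\qquad \eta_t(\lambda)=e^{(1/2-t)\lambda^2}\,\frac{\sin(\phi+\sin\phi\cos\phi)}{\sin\phi}.$$
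The quotient is an even, $2\pi$-periodic, entire function of $\phi$, so $\eta_t$ is entire in $\lambda$. It is positive on $\Sigma$, because $\phi+\sin\phi\cos\phi$ increases from $0$ to $\pi$ and the quotient equals $2$ at the endpoints. The measures $\sigma_t$ are symmetric. Let $g_t(\lambda)=\int(\lambda-s)^{-1}d\sigma_t(s)$ be their Stieltjes transforms.

\medskip

We first compute $g_0$ and $g_1$. Outside $\Sigma$, write $\lambda=(\zeta+\zeta^{-1})/\sqrt2$ with $|\zeta|<1$. The upper side of $\Sigma$ corresponds to $\zeta=e^{-i\phi}$. Suppose that $f$ is entire in $\zeta$, real for real $\zeta$, and zero at $\zeta=0$. By Cauchy's formula, $f$ is then the Stieltjes transform of the density $-\frac1\pi\im f$, taken on the upper side. This applies to
$$g=\zeta e^{(1+\zeta^2)/2}\qquad\text{and}\qquad\tilde g=\sqrt{2/e}\,\lambda-\frac1g=e^{-1/2}\Big(\zeta+\frac{1-e^{-\zeta^2/2}}{\zeta}\Big).$$
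On the upper side we have $-\im g=\eta_0\sin\phi$ and $|g|^2=e^{\lambda^2}$. Hence $-\im\tilde g=-\im g/|g|^2=\eta_1\sin\phi$. It follows that $g_0=g$ and $g_1=\tilde g$. In particular,
\begin{equation}\label{eq:strip}
\sigma_0(\Sigma)=\sqrt{e/2}\qquad\text{and}\qquad g_1=\frac{\lambda}{\sigma_0(\Sigma)}-\frac1{g_0}.
\end{equation}

Let $P_j$ be the monic orthogonal polynomials of $\sigma_t$. Put $H_j=\int P_j^2\,d\sigma_t$, $d_j=H_{j+1}/H_j$ and $d_{-1}=0$, so that $\lambda P_j=P_{j+1}+d_{j-1}P_{j-1}$. As $\dot P_j$ has degree less than $j$, we get
$$\dot H_j=-\int\lambda^2P_j^2\,d\sigma_t=-(d_j+d_{j-1})H_j.$$
Define $v_0=H_0$ and $v_{j+1}=d_j/v_j$. By induction,
\begin{equation}\label{eq:vj}
H_j=(v_0\cdots v_{j-1})^2v_j\qquad\text{and}\qquad\dot v_j/v_j=d_{j-1}-d_j.
\end{equation}
Recall the Jacobi continued fraction $g_t=H_0/(\lambda-d_0/(\lambda-d_1/(\lambda-\cdots)))$, whose coefficients are determined by $g_t$. Inserting it into \eqref{eq:strip} gives $H_0(1)=d_0(0)/H_0(0)$ and $d_j(1)=d_{j+1}(0)$. Thus $v_j(1)=v_{j+1}(0)$ for all $j\geq 0$, and $v(t+j)=v_j(t)$ defines a positive continuous function on $[0,\infty)$.

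Extend $v$ by $0$ to negative arguments, and put $d(x)=v(x)v(x+1)$. For positive $x$ that are not integers, \eqref{eq:vj} becomes
\begin{equation}\label{eq:vdiff}
(\log v)'(x)=d(x-1)-d(x),\qquad\text{that is,}\qquad(1/v)'(x)=v(x+1)-v(x-1).
\end{equation}

Next we estimate $H_j$. Let $p$ be a polynomial of degree at most $j$ that is positive on $\Sigma$. If $\eta_t$ is replaced by $1/p$, then the Bernstein--Szeg\H{o} formula \cite[Theorem 2.6]{Szego} gives the exact value
$$H_j=2^{-j-1/2}\exp\Big(-\frac1\pi\int_0^\pi\log p(\sqrt2\cos\phi)\,d\phi\Big).$$
The functions $1/\eta_t$ are analytic and uniformly bounded in a fixed complex neighbourhood of $\Sigma$. So for large $j$, we can choose $p$ with $p\eta_t=1+O(e^{-cj})$ on $\Sigma$, uniformly in $t$. Now $H_j$ is the minimum of $\int P^2d\sigma_t$ over monic $P$ of degree $j$, and is therefore monotone in the weight. Consequently,
\begin{equation}\label{eq:szego}
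\log\big(2^{j+1/2}H_j(t)\big)=\frac1\pi\int_0^\pi\log\eta_t\,d\phi+O(e^{-cj})=\frac\kappa2+\frac12-t+O(e^{-cj}).
\end{equation}

In particular, $d(x)=\frac12+O(e^{-cx})$. Integrating \eqref{eq:vdiff} and using $v(0)=\sqrt{e/2}$, we find
$$\log v(x)=\log v(0)-\int_{x-1}^xd=-\frac12\log2+O(e^{-cx}),$$
which is the second claim. By \eqref{eq:vdiff}, the function $1/v(x)-\int_{x-1}^{x+1}v$ is constant. Its limit at infinity is $\sqrt2-\sqrt2=0$, which gives the first claim. Finally, let $j\to\infty$ in \eqref{eq:szego} and use \eqref{eq:vj}:
$$2\sum_{i\ge0}\log\big(\sqrt2\,v(t+i)\big)=\frac\kappa2+\frac12-t.$$
Integration over $0\le t\le1$ gives the third claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
We may assume that $L\ge2$. Set $u(x)=\sqrt2\,v(x)v(L-x)$ on $[0,L]$. For $x\le L/2+1$ we have $u(x)=v(x)(1+O(e^{-cL}))$. By Proposition~\ref{pro:half} and symmetry, it follows that
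$$u\,Su=1+O(e^{-cL})\ \text{ on }[0,L],\qquad-2\int_0^L\log u=L\log2-\kappa+O(e^{-cL}).$$
Let $f$ and $\tilde f$ be positive and continuous. Apply $\log s\le s-1$ to $s=\tilde f(x)\tilde f(x')/(f(x)f(x'))$, multiply by $f(x)f(x')$, and integrate over the strip. This gives
$$2\int_0^Lf\,Sf\,\log(\tilde f/f)\le\int_0^L\big(\tilde f\,S\tilde f-f\,Sf\big).$$
We use this with $(f,\tilde f)=(w,u)$ and with $(f,\tilde f)=(u,w)$. Since $wSw=1$ and $\log(u/w)$ is bounded independently of $L$, we obtain $\int_0^L\log(u/w)=O(Le^{-cL})$. The theorem follows from \eqref{eq:Fint} after decreasing $c$.
\end{proof}

We record two consequences. The first gives the rate-distortion function of the Chebyshev metric, for which bounds were obtained in \cite{FSB,SV}.

\begin{cor}
Let $N(n,r)$ be the least number of balls of radius $r$ that cover the symmetric group. If $n\to\infty$ and $n/r\to L>1$, then
$$\frac1n\log N(n,r)\to\log L-\frac{F(L)}{L}.$$
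\end{cor}

\begin{proof}
With $V=V(n,r)$, we have $n!/V\le N(n,r)\le(1+\log V)\,n!/V$. The upper bound is Stein's covering theorem, see \cite{FSB}. Now apply Theorem~\ref{thm:ball} and Stirling's formula.
\end{proof}

The second says that Corollary~\ref{cor:explicit} describes the shape of a typical permutation.

\begin{cor}
Let $\pi$ be uniformly distributed among the permutations with displacement at most $r$. If $n\to\infty$ and $n/r\to L>1$, then the empirical measure of the points $(i/r,\pi(i)/r)$ converges weakly in probability to the measure with density $w(x)w(x')/L$ on the strip $|x-x'|\le1$ in $[0,L]^2$.
\end{cor}

\begin{proof}
Let $f$ be bounded and continuous, let $\bar f$ be its integral with respect to the stated measure, and put $Z=\sum_if(i/r,\pi(i)/r)$. For fixed real $\tau$, the expectation of $e^{\tau Z}$ is the permanent of $(Q_{ij}e^{\tau f(i/r,j/r)})$ divided by $\per Q$. We apply \eqref{eq:bregman}, with $\gamma$ of order $r$, and \eqref{eq:perQest}:
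$$\limsup\frac1n\log\mathbb Ee^{\tau Z}\le\frac1L\int_0^L\log\Big(\int_{x-1}^{x+1}w(x)w(x')e^{\tau f(x,x')}dx'\Big)dx=\tau\bar f+O(\tau^2).$$
Markov's inequality, for small $\tau$ of either sign, shows that $Z/n\to\bar f$ in probability.
\end{proof}

\section{Band matrices}\label{sec:band}

We need the two standard descriptions of $\mu_L$, see \cite{BMP,MPK} and the survey \cite{KK}. First, $\mu_L$ is symmetric and compactly supported, with moments
\begin{equation}\label{eq:moments}
\int s^{2m}\,d\mu_L(s)=\frac1L\sum_{|T|=m+1}\int_0^Lp_T(x)\,dx.
\end{equation}
Second, for $\im z>0$ we have
\begin{equation}\label{eq:dyson}
\int\frac{d\mu_L(s)}{z-s}=\frac1L\int_0^Lu(x)\,dx,
\end{equation}
where $u$ is the unique bounded function with $1/u=z-Su$ and $\im u<0$. For the uniqueness, see \cite[Theorem 2.1]{AEK}.

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Let $w$ be the solution of level $y>0$ with $\eps=1$. Then $u=-iw$ has the required properties for $z=iy$. Taking imaginary parts in \eqref{eq:dyson} gives
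$$\int\frac{y}{y^2+s^2}\,d\mu_L(s)=\frac1L\int_0^Lw,$$
and the first statement follows from Corollary~\ref{cor:explicit}.

\medskip

Now let $\eps=-1$, and let $s_*$ be the largest point of the support. For $y>0$, consider
$$W_y(x)=\sum_Ty^{1-2|T|}p_T(x)\in(0,\infty].$$
By \eqref{eq:moments}, $\int_0^LW_y$ is finite for $y>s_*$ and infinite for $y<s_*$. The map $f\mapsto\sum_{j\ge0}y^{-j-1}(Sf)^j$ is monotone on nonnegative functions. Its iterates, started at $0$, are the sums over trees of bounded height. So $W_y$ is its smallest nonnegative fixed point.

If $w$ is a solution of level $y$, then $y>Sw>0$, and $w$ is a fixed point of this map. Hence $W_y\le w$, which forces $y\ge s_*$.

Conversely, let $y>y'>s_*$. Since $W_{y'}$ is integrable, $SW_{y'}$ is continuous. By the fixed point equation, it is less than $y'$ wherever $W_{y'}$ is finite. Thus $SW_y\le SW_{y'}\le y'<y$ everywhere, and $W_y=1/(y-SW_y)$ is a solution of level $y$.

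So $s_*$ is the infimum of the levels of all solutions, and Proposition~\ref{pro:bijection} completes the proof.
\end{proof}

For $1<L\le3$, Corollary~\ref{cor:small} turns Theorem~\ref{thm:band} into an elementary parametrisation of the Stieltjes transform. The edge is then the infimum of an elementary function of $\xi$; for $L=3$ it is approximately $2.698$. The moments can be extracted by Lagrange inversion, and we carry this out in the first range.

\begin{cor}
For $1<L\le2$ and $m\ge0$,
$$\int s^{2m}\,d\mu_L(s)=\frac{1}{(m+1)L}[\xi^m]\big(L+\theta(1-\theta)\xi\big)e^{m\theta\xi}\big(2+(1-\theta)\xi-e^{-\theta\xi}\big)^{2m}.$$
In particular,
$$\int s^{2m}\,d\mu_2(s)=\frac1{(m+1)!}\sum_{j=0}^{2m}(-1)^j\binom{2m}{j}2^{2m-j}(m-j)^m.$$
\end{cor}

\begin{proof}
Put $D=2+(1-\theta)\xi-e^{-\theta\xi}$. The pair of the solution $W_y$ has parameter $\xi=W_y(0)W_y(1)$, which tends to $0$ as $y\to\infty$. Corollaries~\ref{cor:explicit} and~\ref{cor:small} give
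$$\xi=y^{-2}e^{\theta\xi}D^2\qquad\text{and}\qquad\frac1y\int_0^LW_y=1-\frac{e^{-\theta\xi}}{D}.$$
By \eqref{eq:moments}, the coefficient of $y^{-2m-2}$ in the second expression is $L$ times the required moment. The derivative of that expression with respect to $\xi$ is $(L+\theta(1-\theta)\xi)e^{-\theta\xi}D^{-2}$. The Lagrange--B\"urmann formula now yields the first identity. The second follows by setting $\theta=1$ and expanding the power.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEK} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger. Quadratic vector equations on complex upper half-plane. \emph{Mem. Amer. Math. Soc.} 261, 2019.

\bibitem{Barvinok} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{BC} E.~Bisi and F.~D. Cunden. $\lambda$-shaped random matrices, $\lambda$-plane trees, and $\lambda$-Dyck paths. arXiv:2403.07418.

\bibitem{BMP} L.~V. Bogachev, S.~A. Molchanov and L.~A. Pastur. On the level density of random band matrices. \emph{Math. Notes} 50:1232--1242, 1991.

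\bibitem{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter. Random trees between two walls: exact partition function. \emph{J. Phys. A} 36:12349--12366, 2003.

\bibitem{FSB} F.~Farnoud, M.~Schwartz and J.~Bruck. Bounds for permutation rate-distortion. \emph{IEEE Trans. Inform. Theory} 62:703--712, 2016.

\bibitem{KvM} M.~Kac and P.~van Moerbeke. On an explicitly soluble system of nonlinear differential equations related to certain Toda lattices. \emph{Adv. Math.} 16:160--169, 1975.

\bibitem{KK} W.~Kirsch and T.~Kriecherbauer. Sixty years of moments for random matrices. arXiv:1612.06725.

\bibitem{Klove} T.~Kl{\o}ve. Lower bounds on the size of spheres of permutations under the Chebychev distance. \emph{Des. Codes Cryptogr.} 59:183--191, 2011.

\bibitem{Lehmer} D.~H. Lehmer. Permutations with strongly restricted displacements. In \emph{Combinatorial Theory and its Applications II}. North-Holland, 1970.

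\bibitem{LSW} N.~Linial, A.~Samorodnitsky and A.~Wigderson. A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. \emph{Combinatorica} 20:545--568, 2000.

\bibitem{MPK} S.~A. Molchanov, L.~A. Pastur and A.~M. Khorunzhii. Limiting eigenvalue distribution for band random matrices. \emph{Theoret. and Math. Phys.} 90:108--118, 1992.

\bibitem{Moser} J.~Moser. Three integrable Hamiltonian systems connected with isospectral deformations. \emph{Adv. Math.} 16:197--220, 1975.

\bibitem{OW} I.~O. Okoth and S.~Wagner. Refined enumeration of $k$-plane trees and $k$-noncrossing trees. arXiv:2205.01002.

\bibitem{SV} M.~Schwartz and P.~O. Vontobel. Improved lower bounds on the size of balls over permutations with the infinity metric. \emph{IEEE Trans. Inform. Theory} 63:6227--6239, 2017.

\bibitem{Stanley} R.~P. Stanley. \emph{Enumerative Combinatorics}, Volume 1, second edition. Cambridge University Press, 2012.

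\bibitem{Szego} G.~Szeg\H{o}. \emph{Orthogonal Polynomials}, fourth edition. American Mathematical Society, 1975.

\bibitem{TS} I.~Tamo and M.~Schwartz. Correcting limited-magnitude errors in the rank-modulation scheme. \emph{IEEE Trans. Inform. Theory} 56:2551--2560, 2010.

\end{thebibliography}

\end{document}
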